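\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=4cm]{geometry}

\title[A short proof for the discrete-time Hawkes process with inhibition]{A short proof of the stability criterion for a discrete-time Hawkes process with inhibition and memory of length two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{harris}{Harris' theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\zero}{\mathbf{0}}

\begin{document}
\maketitle

\begin{abstract}
We study the count process whose $n$-th term, given the past, is Poisson with mean
\[
\bigl(a\tilde X_{n-1}+b\tilde X_{n-2}+\lambda\bigr)_+ ,
\]
where $a,b\in\R$ and $\lambda>0$. Costa, Maillard and Muraro found a curve $b=b_c(a)$ below which the associated Markov chain is geometrically ergodic and above which it is transient. We give a short proof of their theorem. Ergodicity is reduced to the tangent line inequality for the convex function $r\mapsto r^{1+\alpha}$. Transience follows from exponential test functions, with no estimate on trajectories. The same computation gives a transience criterion for a memory of any length and coefficients of any sign.
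\end{abstract}

\section{Introduction}

The purpose of this note is to give a short proof of an exact stability criterion for a Hawkes-type process with inhibition. In a Hawkes process \cite{Hawkes}, each event modifies the future rate of events through a reproduction function $h$, whose negative values represent inhibition. When the rate is the positive part of the linear predictor, a stable version exists if $\|h\|_1<1$, by Br\'emaud and Massouli\'e \cite{BM}. For compactly supported $h$, Costa, Graham, Marsalle and Tran \cite{CGMT} weakened this to $\|h_+\|_1<1$. Neither condition draws any benefit from inhibition. Exact criteria can only be expected for special models: for multivariate processes of arbitrary dimension, Baeumer and Kresin \cite{BK} have shown that the existence of a stationary regime is undecidable.

One such model is the Poisson autoregression
\begin{equation}\label{eq:model_p}
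\tilde X_n\sim\mathcal P\Bigl(\bigl(a_1\tilde X_{n-1}+\dots+a_p\tilde X_{n-p}+\lambda\bigr)_+\Bigr)\quad\text{given the past},
\end{equation}
where $\mathcal P(s)$ is the Poisson law of mean $s$ and $x_+=\max(x,0)$. For non-negative coefficients this is an INGARCH process \cite{FLO}. For $p=2$ and signed coefficients, Costa, Maillard and Muraro \cite{CMM} determined its behavior for all parameters off one curve. In \cite{CMM2} they proved ergodicity for every $p$ when $\sum_k(a_k)_+<1$, and obtained partial results for $p=3$.

To our knowledge, the argument of \cite{CMM} is the only existing proof of the classification for $p=2$. For ergodicity, it uses three Lyapounov functions: a linear function, a ratio, and a quadratic form truncated on an infinite set. The last two each require showing that a quadratic form is negative definite. For transience, it confines the trajectory to a sequence of sets by Chebyshev's inequality, in three separate cases. The hardest case also requires control of the ratio $\tilde X_{n+1}/\tilde X_n$ at all times.

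Two observations remove most of this work.
\begin{itemize}
\item Replace the ratio $i/(j+1)$ of \cite{CMM} by $i/(j+1)^\alpha$ with $\alpha<1$. Its drift inequality amounts to a line lying below a convex curve, and this settles the entire ergodic region with $a_1\ge1$. No quadratic form or second moment is needed.
\item The exponential of a suitable linear form, truncated at $1$, is superharmonic. One line of computation then settles the entire transient region with $a_1\ge0$, whatever the sign of $a_2$.
\end{itemize}
The two remaining regions are the easy ones. For them we keep the linear function of \cite{CMM,CMM2} and the observation of \cite{CMM} that the chain can escape along the axes. Our exponential functions are modelled on the classical martingale $q^{Z_n}$ of a Galton--Watson process with extinction probability $q$ (see \cite{AN}). Like \cite{CMM}, we use a general drift theorem for Markov chains. No other result is quoted in the proofs.

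\section{Notations, definitions and results}

\subsection{Definition and main result}

Throughout, $\N=\{0,1,2,\dots\}$, $a,b\in\R$ and $\lambda>0$. The process starts from $(\tilde X_0,\tilde X_{-1})\in\N^2$ and follows \eqref{eq:model_p} for $n\ge1$, with $p=2$, $a_1=a$ and $a_2=b$. Set
\[
b_c(a)=\begin{cases}1& a\le0,\\ 1-a& 0<a<2,\\ -a^2/4& a\ge2,\end{cases}
\qquad
\begin{aligned}
\mathcal R&=\{(a,b): b<b_c(a)\},\\
\mathcal T&=\{(a,b): b>b_c(a)\}.
\end{aligned}
\]

\begin{theorem}[Costa, Maillard and Muraro \cite{CMM}]\label{thm:main}\
\begin{itemize}
\item For $(a,b)\in\mathcal R$, the law of $\tilde X_n$ converges as $n\to\infty$.
\item For $(a,b)\in\mathcal T$, we have $\tilde X_n+\tilde X_{n+1}\to\infty$ almost surely.
\end{itemize}
\end{theorem}

\subsection{The associated Markov chain}

The pairs $X_n=(\tilde X_n,\tilde X_{n-1})$ form a Markov chain on $\N^2$. Its transition matrix $P$ acts on non-negative functions by
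\[
Pf(i,j)=\E[f(Y,i)],\qquad Y\sim\mathcal P(s_{ij}),\qquad s_{ij}=(ai+bj+\lambda)_+ .
\]
Write $\zero=(0,0)$. Drawing two zeros in a row gives
\begin{equation}\label{eq:two_steps}
P^2\bigl((i,j),\zero\bigr)=e^{-s_{ij}-s_{0i}}>0 .
\end{equation}
We prove the classification in its stronger form, which is Theorem~2 of \cite{CMM}.

\begin{theorem}[\cite{CMM}]\label{thm:chain}\
\begin{itemize}
\item For $(a,b)\in\mathcal R$, the chain is geometrically ergodic: there are an invariant probability $\pi$ and a number $\beta>1$ such that, in total variation distance,
\[
\beta^n\,d_{TV}\bigl(P^n(x,\cdot),\pi\bigr)\longrightarrow0\qquad\text{for all }x\in\N^2 .
\]
\item For $(a,b)\in\mathcal T$, the chain is transient: from any starting point, it almost surely visits each state only finitely often.
\end{itemize}
\end{theorem}

Theorem~\ref{thm:main} follows at once. In $\mathcal R$, project on the first coordinate. In $\mathcal T$, the chain eventually leaves each finite set $\{i+j\le M\}$ for good. The two parts of Theorem~\ref{thm:chain} are proved in Sections~\ref{sec:rec} and~\ref{sec:trans}.

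\section{Proof of Theorem \ref{thm:chain}: recurrence}\label{sec:rec}

\subsection{A drift criterion}

We use the following form of Harris' theorem. It is Theorem~1.2 of Hairer and Mattingly \cite{HM}, applied to indicator functions on a countable space.

\begin{harris}
Let $Q$ be a transition matrix on a countable set $E$. Suppose that $QV\le\gamma V+L$ for some $V:E\to[0,\infty)$, $\gamma\in(0,1)$ and $L\ge0$. Suppose also that there are $R>2L/(1-\gamma)$, $\varepsilon\in(0,1)$ and a probability $\nu$ such that $Q(x,\cdot)\ge\varepsilon\nu$ whenever $V(x)\le R$. Then $Q$ has a unique invariant probability $\pi$, and there are $C<\infty$ and $\delta\in(0,1)$ such that
\[
d_{TV}\bigl(Q^n(x,\cdot),\pi\bigr)\le C\,(1+V(x))\,\delta^n\qquad\text{for all }x\in E,\ n\in\N .
\]
\end{harris}

\begin{prop}\label{prop:drift}
Suppose that $V:\N^2\to[0,\infty)$ satisfies
\begin{enumerate}
\item $PV\le\kappa V+K$ for some $\kappa\in(0,1)$ and $K\ge0$;
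\item for each $R>0$, the quantity $s_{ij}+s_{0i}$ is bounded on $\{(i,j):V(i,j)\le R\}$.
\end{enumerate}
Then $(X_n)$ is geometrically ergodic.
\end{prop}

\begin{proof}
Harris' theorem applies to $Q=P^2$. Indeed, (1) gives $QV\le\kappa^2V+2K$, while (2) and \eqref{eq:two_steps} give the minorization for every $R$, with $\nu$ the point mass at $\zero$. Since $\pi P$ is also $Q$-invariant, uniqueness gives $\pi P=\pi$. Hence $d_{TV}(P^n(x,\cdot),\pi)$ is non-increasing in $n$, so it is at most $C(1+V(x))\delta^{\lfloor n/2\rfloor}$. Any $\beta\in(1,\delta^{-1/2})$ will do.
\end{proof}

We split $\mathcal R$ into $\mathcal R_1=\mathcal R\cap\{a<1\}$ and $\mathcal R_2=\mathcal R\cap\{a\ge1\}$.

\subsection{Case $\mathcal R_1$: $a<1$}

Here $b<b_c(a)=1-a_+$ and $1-a_+>0$, so we can choose $w$ with $b_+<w<1-a_+$. As in \cite{CMM,CMM2}, take a linear function, $V(i,j)=i+wj$. Then
\[
PV(i,j)=s_{ij}+wi\le(a_++w)\,i+b_+j+\lambda\le\kappa V(i,j)+\lambda ,
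\]
with $\kappa=\max(a_++w,\ b_+/w)\in(0,1)$. The sets $\{V\le R\}$ are finite, so Proposition~\ref{prop:drift} applies.

\subsection{Case $\mathcal R_2$: $a\ge1$}

Here $b<0$. To motivate the choice of $V$, note that the map $(i,j)\mapsto(ai+bj,i)$ multiplies $i/j^\alpha$ by $(ar+b)/r^{1+\alpha}$, where $r=i/j$. We can make this factor uniformly smaller than one.

\begin{lemma}\label{lem:tangent}
For $(a,b)\in\mathcal R_2$, there are $\alpha,\kappa\in(0,1)$ such that $ar+b\le\kappa r^{1+\alpha}$ for all $r\ge0$.
\end{lemma}

\begin{proof}
The convex function $r^{1+\alpha}$ lies above its tangent at any point $\rho>0$:
\[
r^{1+\alpha}\ge Ar-B,\qquad A=(1+\alpha)\rho^\alpha,\quad B=\alpha\rho^{1+\alpha}.
\]
We choose $\rho>0$ and $\alpha\in(0,1)$ so that $A>a$ and $B<-b$. If $a<2$, take $\rho=1$ and $a-1<\alpha<\min(1,-b)$. If $a\ge2$, take $a/2<\rho<\sqrt{-b}$ and then $\alpha$ close to $1$, using that $(A,B)\to(2\rho,\rho^2)$ as $\alpha\to1$. With $\kappa=a/A\in(0,1)$, we get $\kappa r^{1+\alpha}\ge ar-\kappa B\ge ar+b$.
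\end{proof}

With these $\alpha$ and $\kappa$, define
\[
V(i,j)=\frac{i}{(j+1)^\alpha}.
\]
Lemma~\ref{lem:tangent} at $r=i/(j+1)$, multiplied by $j+1$, reads $ai+b(j+1)\le\kappa\,i^\alpha V(i,j)$. Hence $s_{ij}\le\kappa\,i^\alpha V(i,j)+|b|+\lambda$, and
\[
PV(i,j)=\frac{s_{ij}}{(i+1)^\alpha}\le\kappa V(i,j)+|b|+\lambda .
\]
This is condition (1) of Proposition~\ref{prop:drift}. For condition (2), note that $s_{0i}\le\lambda$, and that $V(i,j)\le R$ implies
\[
ai+bj\le aR\,(j+1)^\alpha-|b|\,j .
\]
The right-hand side is bounded above in $j$, because $\alpha<1$ and $b\ne0$. This completes the proof of the first part of Theorem~\ref{thm:chain}.\qed

\section{Proof of Theorem \ref{thm:chain}: transience}\label{sec:trans}

We split $\mathcal T$ according to the sign of $a$:
\begin{itemize}
\item Case T1: $a<0$ and $b>1$;
\item Case T2: $a\ge0$ and $b>b_c(a)$.
\end{itemize}
Both cases use the classical test for transience by bounded superharmonic functions \cite{Foster,MSZ}. The chain need not be irreducible in the usual sense, so we prove the version that we need.

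\begin{lemma}\label{lem:transience}
Let $g:\N^2\to[0,\infty)$ satisfy $g(\zero)\ge1$ and $g(k,0)<1$ for some $k$. If $Pg\le g$ on the set $\{g<1\}$, then $(X_n)$ is transient.
\end{lemma}

\begin{proof}
The function $f=\min(g,1)$ satisfies $Pf\le\min(Pg,1)\le f$. Since $\lambda>0$, we have $P(\zero,(k,0))>0$, so that $\eta:=f(\zero)-Pf(\zero)=1-Pf(\zero)>0$. Apply $P^n$ to the inequality $\eta\mathbf 1_{\{\zero\}}\le f-Pf$ and sum over $n$. The right-hand side telescopes, giving $\sum_nP^n(x,\zero)\le1/\eta$ for every $x$. For any state $y$,
\[
P^2(y,\zero)\sum_{n\ge0}P^n(x,y)\le\sum_{n\ge0}P^{n+2}(x,\zero)<\infty .
\]
By \eqref{eq:two_steps}, the expected number of visits to $y$ is therefore finite.
\end{proof}

For each $c\in(0,1)$ there is a $t=t(c)>0$ with $1-e^{-t}=ct$, since $(1-e^{-t})/t$ goes continuously from $1$ to $0$ on $(0,\infty)$. For this $t$, the Laplace transform of the Poisson law becomes
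\begin{equation}\label{eq:laplace}
\E[e^{-tY}]=e^{-tcs}\qquad\text{for }Y\sim\mathcal P(s),\ s\ge0 .
\end{equation}

\subsection{Case T1: $a<0$}

Take $c=1/b$, $t=t(c)$ and $m=\lambda/|a|$. Define $g$ on the axes by
\[
g(k,0)=g(0,k)=e^{t(m-k)},\qquad k\in\N,
\]
and set $g=1$ elsewhere. Then $g(\zero)\ge1$, and $\{g<1\}$ consists of the states $(k,0)$ and $(0,k)$ with $k>m$. For such $k$ we have $s_{k0}=0$ and $s_{0k}=bk+\lambda$. By \eqref{eq:laplace},
\[
Pg(k,0)=g(0,k)=g(k,0),\qquad Pg(0,k)=e^{tm}\,e^{-t(bk+\lambda)/b}\le g(0,k).
\]
Lemma~\ref{lem:transience} applies.

\subsection{Case T2: $a\ge0$}\label{subsec:T2}

Let $\theta=\max(1,a/2)$. Then $b_c(a)=\theta^2-a\theta$, so our assumption is that $a\theta+b>\theta^2$. Take
\[
c=\frac{\theta^2}{a\theta+b}\in(0,1),\qquad t=t(c),\qquad w=\frac{cb}{\theta},\qquad g(i,j)=e^{-t(i+wj)} .
\]
These choices give $ca+w=\theta$ and $cb=\theta w$. By \eqref{eq:laplace} and the inequality $s_{ij}\ge ai+bj$,
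\[
Pg(i,j)=e^{-t(cs_{ij}+wi)}\le e^{-t((ca+w)i+cbj)}=g(i,j)^\theta .
\]
Since $\theta\ge1$, it follows that $Pg\le g$ on $\{g<1\}$. Moreover $g(\zero)=1$ and $g(1,0)<1$, so Lemma~\ref{lem:transience} applies. This completes the proof of Theorem~\ref{thm:chain}.\qed

\section{Perspectives and open problems}

\subsubsection*{Critical behavior}
The curve $b=b_c(a)$ is excluded from the theorem of \cite{CMM}, and our test functions do not decide it either. On this curve the constant $c$ of Section~\ref{sec:trans} equals $1$, so the equation $1-e^{-t}=ct$ has no positive solution.

\subsubsection*{Longer memory}
The computation of Section~\ref{subsec:T2} works for every $p$. The case of non-negative coefficients with sum larger than one is treated in \cite{CMM2}. The following criterion requires no sign condition.

\begin{prop}
In the model \eqref{eq:model_p} with $\lambda>0$, suppose that $\sum_{k=1}^pa_k\theta^{-k}>1$ for some $\theta\ge1$. Then the Markov chain $(\tilde X_n,\dots,\tilde X_{n-p+1})$ is transient.
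\end{prop}

\begin{proof}
Let $c=(\sum_ka_k\theta^{-k})^{-1}$ and $t=t(c)$. Set $w_k=c\sum_{l=k}^pa_l\theta^{k-1-l}$ for $1\le k\le p$, and $w_{p+1}=0$. Then $w_1=1$ and $ca_k+w_{k+1}=\theta w_k$. For $g(x)=\exp(-t\sum_kw_kx_k)$, identity \eqref{eq:laplace} gives
\[
Pg(x)\le\exp\Bigl(-t\sum_{k=1}^p(ca_k+w_{k+1})x_k\Bigr)=g(x)^\theta .
\]
We conclude by Lemma~\ref{lem:transience}, whose proof holds on $\N^p$ with $(k,0,\dots,0)$ in place of $(k,0)$ and $P^p$ in place of $P^2$.
\end{proof}

We do not know whether Lemma~\ref{lem:tangent} has an equally effective analogue for $p\ge3$.

\end{document}
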